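\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp weak-type asymptotics for the Bergman projection]{Sharp asymptotics for the weighted weak-type $(1,1)$ norm of the Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest weak-type $(1,1)$ norm of the Bergman projection of the upper half-plane, over weights with $[\sigma]_{B_1}\le t$ and $[\sigma]_{B_\infty}\le s$, equals
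$\frac{2}{\pi}\,t\log\min\{t,s\log(es)\}+O(t)$, uniformly for $1\le s\le t$. The same formula holds for the positive Bergman operator. This gives the optimal form of an estimate of Chen, Nieraeth, Stockdale, and Wagner, and in particular confirms their conjecture that its logarithm is necessary. We also show that the order $t\log s$ is attained on every bounded simple domain in $\C^n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be the Bergman projection of a domain $\Omega\subseteq\C^n$, which projects $L^2(\Omega)$ orthogonally onto its holomorphic elements. Except in Theorem \ref{Simple} and Section \ref{SimpleSection}, our domain is the upper half-plane $\HH$, with area measure $A$. There $P$ and its positive majorant are
$$
Pf(z)=-\frac1\pi\int_{\HH}\frac{f(w)}{(z-\overline w)^2}\,dA(w)
\quad\text{and}\quad
P^+f(z)=\frac1\pi\int_{\HH}\frac{|f(w)|}{|z-\overline w|^2}\,dA(w).
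$$
The weighted theory of these operators is governed by the Carleson tents $Q_I:=I\times(0,|I|]$, where $I\subset\R$ is a bounded interval. Write $\langle f\rangle_Q$ for the average of $|f|$ over $Q$, and let $Mf:=\sup_I\langle f\rangle_{Q_I}\chi_{Q_I}$. The two Bekoll\'e-Bonami characteristics that concern us are
$$
[\sigma]_{B_1}:=\Big\|\frac{M\sigma}{\sigma}\Big\|_{L^\infty(\HH)}
\quad\text{and}\quad
[\sigma]_{B_\infty}:=\sup_I\frac1{\sigma(Q_I)}\int_{Q_I}M(\sigma\chi_{Q_I})\,dA.
$$
They satisfy $1\le[\sigma]_{B_\infty}\le[\sigma]_{B_1}$.

The weights for which $P$ is bounded on $L^p$, or is of weak-type $(1,1)$, were identified by Bekoll\'e and Bonami \cite{BB,B}. Pott and Reguera \cite{PR} found the sharp dependence on the weight in the $L^p$ bounds. At the endpoint, Chen, Nieraeth, Stockdale, and Wagner proved in \cite[Theorem 1.1]{CNSW} that
\begin{equation}\label{Known}
\|P^+\|_{L^1(\HH,\sigma)\to L^{1,\infty}(\HH,\sigma)}\lesssim[\sigma]_{B_1}(1+\log[\sigma]_{B_\infty}),
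\end{equation}
and they conjectured that the resulting growth in $[\sigma]_{B_1}$ cannot be lowered. Stockdale and Wagner \cite{SW} had earlier obtained a bound of this type for weights of bounded hyperbolic oscillation. Subsequent work on weak-type bounds for planar domains can be found in \cite{GSSW}. The Calder\'on-Zygmund analogue of \eqref{Known} is due to \cite{LOP,HP}. Its order of growth is attained by the Hilbert transform \cite{LNO} and by martingale transforms \cite{IV}.

We determine the optimal bound in \eqref{Known} up to an error $O([\sigma]_{B_1})$. Our first result is the upper estimate, which we prove in Fefferman-Stein form.

\begin{thm}\label{Upper}
There is an absolute constant $C$ such that, if $\sigma\in B_\infty$ and
$$
L(\sigma):=\min\big\{[\sigma]_{B_1},\ [\sigma]_{B_\infty}\log(e[\sigma]_{B_\infty})\big\},
$$
then
$$
\|P^+f\|_{L^{1,\infty}(\HH,\sigma)}\le\Big(\frac2\pi\log L(\sigma)+C\Big)\int_\HH|f|\,M\sigma\,dA
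$$
for all $f$. In particular, if $\sigma\in B_1$, then
$$
\|P^+\|_{L^1(\HH,\sigma)\to L^{1,\infty}(\HH,\sigma)}\le[\sigma]_{B_1}\Big(\frac2\pi\log L(\sigma)+C\Big).
$$
\end{thm}

\noindent With an unspecified multiple of $\log[\sigma]_{B_\infty}$, the form involving $M\sigma$ is implicit in the first proof of \eqref{Known} in \cite{CNSW}; see \cite{HP,DLR} for singular integrals.

Our second result shows that Theorem \ref{Upper} is optimal in the whole range of the two characteristics, already for $P$.

\begin{thm}\label{Exact}
If $T\in\{P,P^+\}$ and $1\le s\le t$, then
$$
\sup_{[\sigma]_{B_1}\le t,\ [\sigma]_{B_\infty}\le s}\|T\|_{L^1(\HH,\sigma)\to L^{1,\infty}(\HH,\sigma)}
=\frac2\pi\,t\log\min\{t,\ s\log(es)\}+O(t),
$$
with an absolute implicit constant.
\end{thm}

The two extreme cases have different second-order behavior.

\begin{cor}\label{Cases}
Let $T\in\{P,P^+\}$.
\begin{enumerate}
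\item For $t\ge1$,
$$
\sup_{[\sigma]_{B_1}\le t}\|T\|_{L^1(\HH,\sigma)\to L^{1,\infty}(\HH,\sigma)}=\frac2\pi\,t\log t+O(t).
$$
\item The least nondecreasing function $\phi$ such that $\|T\|_{L^1(\HH,\sigma)\to L^{1,\infty}(\HH,\sigma)}\le[\sigma]_{B_1}\phi([\sigma]_{B_\infty})$ for all $\sigma\in B_1$ satisfies
$$
\phi(s)=\frac2\pi(\log s+\log\log s)+O(1),\qquad s\ge e.
$$
\end{enumerate}
\end{cor}

\noindent Part (1) contains the conjecture from \cite{CNSW} mentioned above.

The proofs of \eqref{Known} begin with dyadic domination of $P^+$, which loses a constant factor. We estimate the main term without discretizing. The factor $2$ comes from the two tents of side $\rho$ that meet along the vertical line through a point $w$, each of which may carry mass $\rho^2M\sigma(w)$. Lemma \ref{Packing} shows, with the sharp exponential rate, that few points come close to this extreme over many scales. It is in the spirit of the exponential integrability of the Marcinkiewicz integral \cite{Z}, and it starts from a partial fraction identity of the kind used by Loomis \cite{Loomis}.

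For the lower bound, we build a cascade on the real line whose successive contributions to $Pf$ form a truncated St.~Petersburg game. The logarithm is the one in Feller's $n\log n$ law for that game \cite{F}. Iterated concentration of a weight also underlies the examples in \cite{RT,LNO}, and Os\k{e}kowski \cite{O} recently gave a probabilistic construction for a related problem on the square function.

The estimate \eqref{Known} is extended in \cite{CNSW} to the bounded \emph{simple} domains. These are the smoothly bounded pseudoconvex domains that are strongly pseudoconvex, or of finite type in $\C^2$, or convex or decoupled and of finite type. Our cascade shows that it has the right order on each of them.

\begin{thm}\label{Simple}
If $\Omega\subset\C^n$ is a bounded simple domain, then there are $c,s_0>0$ with the following property. Whenever $s_0\le s\le t$, some weight $\sigma$ on $\Omega$ satisfies $[\sigma]_{B_1}\le t$, $[\sigma]_{B_\infty}\le s$, and
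$$
\|P\|_{L^1(\Omega,\sigma)\to L^{1,\infty}(\Omega,\sigma)}\ge c\,t\log s.
$$
\end{thm}

\noindent We do not determine the leading constant on these domains, where the tents are canonical only up to comparability. We also do not identify the $O(t)$ term in Theorem \ref{Exact}.

Section \ref{PrelimSection} contains notation and auxiliary estimates. Theorems \ref{Upper} and \ref{Exact} are proved in Section \ref{MainSection}, and Theorem \ref{Simple} in Section \ref{SimpleSection}.

\section{Preliminaries}\label{PrelimSection}

The constants denoted by $C$, or implicit in $\lesssim$, $\approx$, and $O(\cdot)$, are absolute, except that they may depend on the integer $d$ in Proposition \ref{Cascade} and on the domain in Section \ref{SimpleSection}. Weights are positive almost everywhere and integrable on each tent. We write $d\sigma=\sigma\,dA$ and $\|f\|_{L^{1,\infty}(\HH,\sigma)}=\sup_{u>0}u\,\sigma(\{|f|>u\})$. Points of $\HH$ are written $z=x+iy$ and $w=\xi+i\eta$. We let $\DD$ be the standard dyadic intervals. The top halves $T_I:=I\times(|I|/2,|I|]$, $I\in\DD$, are pairwise disjoint.

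We use Vitali's lemma in the following form. A family of closed intervals with bounded positive radii has a countable disjoint subfamily such that each member of the family meets a selected interval of at least half its radius. We also use the engulfing property of tents:
\begin{enumerate}
\item[(E)] for each tent $Q$, there is a tent $Q^*$ of comparable measure containing every tent that meets $Q$ and has at most twice its measure.
\end{enumerate}
It implies that $M$ is of weak-type $(1,1)$.

\begin{lemma}[{\cite[Lemma 2.2]{CNSW}}]\label{Cup}
If $\sigma\in B_\infty$ and $\mathcal E\subseteq\DD$, then
$\sum_{I\in\mathcal E}\sigma(Q_I)\le2[\sigma]_{B_\infty}\sigma\big(\bigcup_{I\in\mathcal E}Q_I\big)$.
\end{lemma}

Let $f\ge0$ be bounded, compactly supported in $\HH$, and not zero almost everywhere. Put
$$
D(x,\rho):=[x-\rho,x+\rho]\times(0,\rho],\qquad a(x,\rho):=\frac1{\rho^2}\int_{D(x,\rho)}f\,dA,
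$$
and
\begin{equation}\label{Potential}
U(z)=U(x,y):=\int_\HH\frac{f(w)}{\max(|x-\xi|,\eta,y)^2}\,dA(w)=2\int_y^\infty a(x,\rho)\frac{d\rho}\rho.
\end{equation}
The function $U$ is positive, continuous, and nonincreasing in $y$, and the sets $\{U\ge u\}$ are bounded for $u>0$. Comparing kernels gives $\pi P^+f\le U$, $a(x,y)\le U(x,y)$, and
\begin{equation}\label{Harnack}
U(x,y)\le\Big(1+\frac{|x-x'|}y\Big)^2U(x',y),\qquad U(x,y)\le B^2U(x,By)\quad(B\ge1).
\end{equation}
Given a weight $\sigma$, set
$$
X:=\int_\HH f\,M\sigma\,dA,
$$
and let $\omega$ be the measure $d\sigma(z)\,d\rho/\rho$ on $\{(z,\rho)\colon\rho\ge y\}$. The next lemma will control error terms.

\begin{lemma}\label{Errors}
If $\tau,\varepsilon>0$ and $E\subseteq\HH$ is measurable, then
\begin{equation}\label{Level}
\omega(\{(z,\rho)\colon a(x,\rho)>\tau\})\lesssim X/\tau
\end{equation}
and
\begin{equation}\label{Low}
\int_{\{z\in E\}}\min\{a(x,\rho),\varepsilon\}\,d\omega\lesssim\big(\varepsilon[\sigma]_{B_\infty}X\sigma(E)\big)^{1/2}.
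\end{equation}
\end{lemma}

\begin{proof}
Assign to $(z,\rho)$ the interval $I\in\DD$ with $x\in I$ and $|I|/2<\rho\le|I|$. Then $z\in Q_I$ and $a(x,\rho)\le\alpha_I:=36\langle f\rangle_{Q_{3I}}$.

If $\langle\sigma\rangle_{Q_I}>u$, then $M\sigma>u/9$ on $Q_{3I}$. If also $\alpha_I>\tau$, then $M(f\chi_{\{M\sigma>u/9\}})>\tau/36$ on $T_I$. Since the $T_I$ are disjoint and $M$ is of weak-type $(1,1)$,
\begin{equation}\label{DyadicLevel}
\sum_{\alpha_I>\tau}\sigma(Q_I)=\int_0^\infty\sum_{\substack{\alpha_I>\tau\\ \langle\sigma\rangle_{Q_I}>u}}2A(T_I)\,du\lesssim\frac1\tau\int_0^\infty\int_{\{M\sigma>u/9\}}f\,dA\,du\lesssim\frac X\tau.
\end{equation}
This proves \eqref{Level}.

By the Cauchy-Schwarz inequality, the left side of \eqref{Low} is at most
$$
\sum_{I\in\DD}\sigma(E\cap Q_I)\min\{\alpha_I,\varepsilon\}\le\Big(\sum_{I\in\DD}\frac{\sigma(E\cap Q_I)^2}{\sigma(Q_I)}\Big)^{1/2}\Big(\sum_{I\in\DD}\sigma(Q_I)\min\{\alpha_I,\varepsilon\}^2\Big)^{1/2}.
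$$
Integrating \eqref{DyadicLevel} against $2\tau\,d\tau$ over $(0,\varepsilon)$ bounds the last sum by $C\varepsilon X$. The union of the dyadic tents with $\sigma(E\cap Q_I)>\tau\sigma(Q_I)$ has $\sigma$-measure at most $\sigma(E)/\tau$. Applying Lemma \ref{Cup} and integrating against $2\tau\,d\tau$ over $(0,1)$ bounds the other sum by $4[\sigma]_{B_\infty}\sigma(E)$.
\end{proof}

Our examples are turned into weights by a variant of the Coifman-Rochberg construction \cite{CR}. Its proof uses only (E).

\begin{lemma}\label{Weight}
There is a constant $C_0$ with the following property. Suppose that $H\ge2$, that $g\ge0$ satisfies $Mg\le H$, and that $g$ vanishes on a measurable set $Z$ with $A(Z\cap Q)\le\frac12A(Q)$ for all tents $Q$. If $t>b:=C_0\log H$, then
$$
\sigma:=g+\chi_{Z^c}+\frac{1+Mg}{t-b}
$$
satisfies $[\sigma]_{B_1}\le t$ and $[\sigma]_{B_\infty}\le2b$.
\end{lemma}

\begin{proof}
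Let $v:=1+g$, so that $Mv=1+Mg\le2H$. For each tent $Q$, the weak-type bound for $M$ gives
$$
\int_QM(v\chi_Q)\,dA\le A(Q)+C\int_1^{2H}v(Q)\frac{du}u\lesssim v(Q)\log H.
$$
Separating tents that are smaller than $Q$ from those that are larger, and using (E), we see that $Mv\lesssim M(v\chi_{Q^*})+\inf_QMv$ on $Q$. Hence $\langle Mv\rangle_Q\lesssim(\log H)\inf_QMv$. For a suitable $C_0$, we therefore have $[v]_{B_\infty}\le b$ and $M(Mv)\le b\,Mv$. It follows that $M\sigma\le\frac t{t-b}Mv\le t\sigma$. Since $v(Q)\le2\int_Q(g+\chi_{Z^c})\,dA$, we also have
\[
\int_QM(\sigma\chi_Q)\,dA\le b\,v(Q)+\frac b{t-b}\int_QMv\,dA\le2b\,\sigma(Q).\qedhere
\]
\end{proof}

Finally, we need Wald's identity together with Lorden's bound for the overshoot.

\begin{lemma}[{\cite[Theorem 1]{Lorden}}]\label{Overshoot}
If $Y_1,Y_2,\dots$ are bounded, positive, independent, and identically distributed, and $\tau:=\min\{i\colon Y_1+\dots+Y_i>1\}$, then
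$$
\mathbb E\tau\cdot\mathbb EY_1=\mathbb E(Y_1+\dots+Y_\tau)\le1+\frac{\mathbb EY_1^2}{\mathbb EY_1}.
$$
\end{lemma}

\section{Main Results}\label{MainSection}

\subsection{A packing estimate}

We begin with an inequality for finite subsets of the line.

\begin{lemma}\label{Kraft}
If $x_1<\dots<x_n$ and
$$
\Theta_k:=\sum_J\frac{|J|}{|J|+\dist(x_k,J)},
$$
where $J$ runs over the gaps $(x_j,x_{j+1})$, then $\sum_{k=1}^n2^{-\Theta_k}\le1$.
\end{lemma}

\begin{proof}
Let $c_J$ be the midpoint of $J$, and expand
$$
\frac{\prod_J(\zeta-c_J)}{\prod_k(\zeta-x_k)}=\sum_k\frac{p_k}{\zeta-x_k}.
$$
The behavior at infinity shows that $\sum_kp_k=1$. To compute the residue $p_k$, pair each gap with its endpoint farther from $x_k$. This gives
$$
p_k=\prod_J\Big(1-\frac12\cdot\frac{|J|}{|J|+\dist(x_k,J)}\Big).
$$
Since $1-\theta/2\ge2^{-\theta}$ for $\theta\in[0,1]$, we have $p_k\ge2^{-\Theta_k}$.
\end{proof}

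From now on, fix $K:=2500$ and write $D_K(x,\rho):=[x-\rho,x+\rho]\times(0,\rho/K]$.

\begin{lemma}\label{Packing}
Let $\sigma$ be a weight with $M\sigma<\infty$, and let $\lambda\ge1$. Suppose that $w_k=x_k+ir_k$ are points of $D(x,R)$ such that the intervals $[x_k-Kr_k,x_k+Kr_k]$ are pairwise disjoint and
\begin{equation}\label{Gain}
\int_{r_k}^R\sigma(D_K(x_k,\rho))\frac{d\rho}{\rho^3}\ge\lambda\,M\sigma(w_k)
\end{equation}
for each $k$. Then $\sum_kr_k^2\lesssim e^{-\lambda}R^2$.
\end{lemma}

\begin{proof}
We may assume that there are finitely many points. Put $m_k:=M\sigma(w_k)$.

\textbf{Step 1.} Suppose first that $m_j\le(1+1/K)m_k$ for all $j,k$. In this step $\lambda$ may be any real number.

Fix $k$ and translate so that $x_k=0$. List the nonnegative $x_j$ as $0=b_0<b_1<\dots<b_N\le2R$, and put $b_{N+1}:=\infty$. The gaps to the right of $x_k$ contribute
$$
\Theta^+:=\sum_{j=0}^{N-1}\Big(1-\frac{b_j}{b_{j+1}}\Big)
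$$
to the quantity $\Theta_k$ of Lemma \ref{Kraft}. For $\rho>0$, let $l_j(\rho)$ be the length of $[b_j,b_{j+1}]\cap[0,\rho]$, and set
$$
q(\rho):=1-\rho^{-2}\sum_jl_j(\rho)^2\in[0,1].
$$
Then $q=0$ on $(0,b_1]$, and $b_1>Kr_k$. On $(b_j,b_{j+1})$, we have $q(\rho)\le2b_j/\rho$ and $(\rho^2q)'=2b_j$. An integration by parts gives
\begin{equation}\label{qInt}
\int_0^\infty q\,\frac{d\rho}\rho=\sum_{j=1}^N\Big(1-\frac{b_j}{b_{j+1}}\Big)=\Theta^+,\qquad\text{and so}\qquad\int_{r_k}^Rq\,\frac{d\rho}\rho\ge\Theta^+-4.
\end{equation}

We next show that
\begin{equation}\label{qRoot}
\int_0^\infty\sqrt q\,\frac{d\rho}\rho\le2+5\Theta^+.
\end{equation}
The set where $q\ge1/4$ contributes at most $2\Theta^+$. If $q(\rho)<1/4$, then $l_j(\rho)>3\rho/4$ for some $j$, because $\sum_jl_j(\rho)=\rho$. Thus $4b_j<\rho<\frac43b_{j+1}$, and in particular $b_j/b_{j+1}<1/3$. There are at most $1+\frac32\Theta^+$ such indices $j$, and each contributes at most
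$$
\int_{4b_j}^\infty\sqrt{2b_j/\rho}\,\frac{d\rho}\rho+\log\frac43\le2.
$$
This proves \eqref{qRoot}.

Now let $\rho\ge r_k$ and $S(\rho):=\sigma([0,\rho]\times(0,\rho/K])$. We claim that
\begin{equation}\label{Deficit}
\frac{S(\rho)}{m_k\rho^2}\le\min\Big\{1,\ 1-q(\rho)+\frac9K\Big\}\le1-q(\rho)+\frac3{50}\sqrt{q(\rho)}.
\end{equation}
The bound by $1$ holds because $w_k\in Q_{[0,\rho]}$, and it suffices when $\rho\le b_1$. If $\rho>b_1$, the disjointness hypothesis shows that every $w_j$ with $0\le x_j\le\rho$ has $r_j\le\rho/K$. Consequently, if a closed interval $I$ contains such an $x_j$ and $|I|\ge\rho/K$, then
$$
\sigma(I\times(0,\rho/K])\le\sigma(Q_I)\le(1+1/K)m_k|I|^2.
$$
Apply this to the pieces $[b_j,b_{j+1}]\cap[0,\rho]$ of length at least $\rho/K$. The other pieces are covered by at most $K$ intervals of the form $[i\rho/K,(i+2)\rho/K]$, each containing some $b_j\le\rho$, and we apply it to these as well. We obtain
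$$
S(\rho)\le(1+1/K)m_k\rho^2(1-q(\rho)+4/K),
$$
and \eqref{Deficit} follows.

Combining \eqref{qInt}, \eqref{qRoot}, and \eqref{Deficit}, we find
$$
\frac1{m_k}\int_{r_k}^RS(\rho)\frac{d\rho}{\rho^3}\le\log\frac R{r_k}-\frac7{10}\Theta^++5.
$$
Add the corresponding estimate on the left of $x_k$. Since $7/10>\log2$, the hypothesis \eqref{Gain} yields $\lambda\le2\log(R/r_k)-\Theta_k\log2+10$. That is, $r_k^2\le e^{10-\lambda}R^22^{-\Theta_k}$. Lemma \ref{Kraft} completes this step.

\textbf{Step 2.} In general, $m_k\ge m_*:=\sigma(D(x,2R))/(16R^2)$. For $i\ge0$, let $\mathcal I_i$ be the set of $k$ with $(1+1/K)^i\le m_k/m_*<(1+1/K)^{i+1}$, and put
$$
R_i:=R\min\{1,\ 4(1+1/K)^{-i/2}\}.
$$
If $k\in\mathcal I_i$ and $R_i<R$, then
$$
\int_{R_i}^R\sigma(D_K(x_k,\rho))\frac{d\rho}{\rho^3}\le\frac{16R^2m_*}{2R_i^2}\le\frac{m_k}2.
$$
Hence every $k\in\mathcal I_i$ has $r_k<R_i$ and satisfies \eqref{Gain} with $R_i$ and $\lambda-\frac12$ in place of $R$ and $\lambda$. Cover $[x-R,x+R]$ by at most $2R/R_i$ intervals of radius $R_i$, and apply Step 1 to each. This gives $\sum_{k\in\mathcal I_i}r_k^2\lesssim e^{-\lambda}RR_i$. Since $\sum_iR_i\lesssim R$, the lemma follows.
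\end{proof}

\subsection{Proof of Theorem \ref{Upper}}

By monotone convergence, we may take $f$ as in Section \ref{PrelimSection}. We may also assume that $X<\infty$, so that $M\sigma$ is finite everywhere. By homogeneity and the bound $\pi P^+f\le U$, it suffices to prove
\begin{equation}\label{Goal}
\sigma(\{U>1\})\le(2\log L(\sigma)+C)X.
\end{equation}

We first stop the integral in \eqref{Potential} slightly before it reaches $1$. Define
$$
h(x):=\sup\big(\{0\}\cup\{y'-|x-x'|\colon U(x',y')\ge1\}\big),\qquad\Gamma:=\{z\in\HH\colon y<h(x)\}.
$$
The function $h$ is $1$-Lipschitz, and $\Gamma$ is a bounded set containing $\{U>1\}$. Thus $U(x,y)\le1$ whenever $y\ge h(x)$. Put
$$
h^*(z):=\max\{y,h(x)\},\qquad W(z):=U(x,Kh^*(z)),\qquad\RR:=\{(z,\rho)\colon\rho\ge Kh^*(z)\}.
$$
Then $W\le\min\{1,U\}$, and $U(x,\rho)\le1$ on $\RR$. The stopping costs only $O(X)$.

\begin{lemma}\label{Stopping}
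We have $\int_\Gamma(1-W)\,d\sigma\lesssim X$.
\end{lemma}

\begin{proof}
Fix $x$ with $h(x)>0$. By compactness, there is $(x',y')$ with $U(x',y')\ge1$ and $y'-|x-x'|=h(x)$. Let $R=R(x)$ maximize $\rho^{-1/2}a(x,\rho)$ over $\rho\ge y'$, and put $\alpha:=a(x,R)$. Then $R\ge h(x)$ and
$$
a(x,\rho)\le\alpha(\rho/R)^{1/2}\qquad(\rho\ge y').
$$
It follows from \eqref{Potential} that $U(x,y')-U(x,2KR)\lesssim\alpha$. Moreover, if $r\ge y'$ and $|x''-x|\le r$, then
$$
|U(x'',r)-U(x,r)|\lesssim\int_\HH\frac{r\,f(w)}{\max(|x-\xi|,\eta,r)^3}\,dA(w)=3r\int_r^\infty a(x,\rho)\frac{d\rho}{\rho^2}\lesssim\alpha\Big(\frac rR\Big)^{1/2}.
$$
Using this with $r=y'$ and with $r=2KR$, we obtain
\begin{equation}\label{NearOne}
1-U(x'',2KR(x))\lesssim a(x,R(x))\qquad\text{whenever }|x''-x|\le3R(x).
\end{equation}

The radii $R(x)$ are bounded, since $\Gamma$ and $\supp f$ are bounded. Vitali's lemma provides disjoint intervals $[x_k-R_k,x_k+R_k]$, with $R_k=R(x_k)$, such that each $x$ with $h(x)>0$ satisfies $R(x)\le2R_k$ and $|x-x_k|\le3R_k$ for some $k$. If $z=x+iy\in\Gamma$, then for this $k$ we have $z\in D(x_k,3R_k)$ and $W(z)\ge U(x,2KR_k)$. Also, $\sigma(D(x_k,3R_k))\le36R_k^2M\sigma$ on $D(x_k,R_k)$. Therefore \eqref{NearOne} gives
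\[
\int_\Gamma(1-W)\,d\sigma\lesssim\sum_ka(x_k,R_k)\,\sigma(D(x_k,3R_k))\lesssim\sum_k\int_{D(x_k,R_k)}f\,M\sigma\,dA\le X.\qedhere
\]
\end{proof}

Next we record how much of the weight each point $w$ interacts with. For $w=\xi+i\eta$ and $R\ge\eta$, let
$$
G(\xi,\rho):=\sigma(\{z\colon|x-\xi|\le\rho,\ Kh^*(z)\le\rho\}),\qquad
\ell(w,R):=\frac1{M\sigma(w)}\int_\eta^RG(\xi,\rho)\frac{d\rho}{\rho^3}.
$$
The function $\ell(w,\cdot)$ is locally absolutely continuous and nondecreasing, and it vanishes at $\eta$. By Tonelli's theorem, for any measurable $\psi\ge0$,
\begin{equation}\label{Tonelli}
\int_\RR\frac1{\rho^2}\int_{D(x,\rho)}\psi(w,\rho)f(w)\,dA(w)\,d\omega
=\int_\HH f(w)M\sigma(w)\int_\eta^\infty\psi(w,\rho)\,\partial_\rho\ell(w,\rho)\,d\rho\,dA(w).
\end{equation}

\begin{lemma}\label{Tail}
If $x\in\R$, $R>0$, and $\lambda\ge1$, then the set $F:=\{w\in D(x,R)\colon\ell(w,R)\ge\lambda\}$ satisfies
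$\int_Ff\,dA\lesssim e^{-\lambda}R^2$.
\end{lemma}

\begin{proof}
For $w\in F$, put $r(w):=\max\{\eta,h(\xi)/2\}$. As $h$ is $1$-Lipschitz, $G(\xi,\rho)=0$ for $\rho<h(\xi)/2$. Also, $G(\xi,\rho)\le\sigma(D_K(\xi,\rho))$ and $M\sigma(\xi+ir(w))\le M\sigma(w)$. Hence the point $\xi+ir(w)$ lies in $D(x,R)$ and satisfies \eqref{Gain}.

Apply Vitali's lemma to the intervals $[\xi-Kr(w),\xi+Kr(w)]$. We obtain points $\xi_k+ir_k$ that satisfy the hypotheses of Lemma \ref{Packing}, with $F\subseteq\bigcup_kD(\xi_k,3Kr_k)$. Since $3Kr_k\ge h(\xi_k)$, we have $a(\xi_k,3Kr_k)\le U(\xi_k,3Kr_k)\le1$. Thus $\int_Ff\,dA\le9K^2\sum_kr_k^2\lesssim e^{-\lambda}R^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Upper}]
We prove \eqref{Goal} for each of the two terms in the minimum.

\textbf{Part 1: the $B_\infty$ bound.} Let $s:=[\sigma]_{B_\infty}$ and $\lambda:=1+\log(s\log(es))$. By Lemma \ref{Stopping} and \eqref{Potential},
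$$
\sigma(\Gamma)\le CX+\int_\Gamma W\,d\sigma=CX+2\int_{\RR\cap\{z\in\Gamma\}}a(x,\rho)\,d\omega.
$$
Split the integral defining $a(x,\rho)$ according to whether $\ell(w,\rho)\le\lambda$. By \eqref{Tonelli}, the part where this holds contributes at most $2\lambda X$ to the right side. By Lemma \ref{Tail}, the other part of $a(x,\rho)$ is at most $C\min\{a(x,\rho),e^{-\lambda}\}$. Since $se^{-\lambda}\lesssim1/\lambda$, \eqref{Low} gives
$$
\sigma(\Gamma)\le(2\lambda+C)X+C\big(X\sigma(\Gamma)/\lambda\big)^{1/2}.
$$
As $\sigma(\Gamma)$ is finite, this first implies $\sigma(\Gamma)\lesssim\lambda X$, and then $\sigma(\Gamma)\le(2\lambda+C)X$. By homogeneity,
\begin{equation}\label{PartOne}
u\,\sigma(\{U>u\})\le\big(2\log(s\log(es))+C\big)X\qquad(u>0).
\end{equation}

\textbf{Part 2: the $B_1$ bound.} Suppose that $t:=[\sigma]_{B_1}<\infty$. Let $\lambda:=\log t+C_1$, where $C_1\ge8$ is an absolute constant to be chosen. Until it is chosen, no constant depends on $C_1$. We will estimate an integral over all of $\HH$ and use the part outside $\Gamma$ to absorb the error.

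Set
$$
u_0:=e^{-\lambda/4},\qquad\varphi(u):=\frac4\lambda\log^+\frac u{u_0},\qquad\Phi(u):=\int_0^u\varphi(v)\,dv.
$$
On $[0,1]$ we have $0\le\varphi\le1$, and $\Phi(1)\ge1-4/\lambda$. Thus Lemma \ref{Stopping} gives
\begin{equation}\label{Reduction}
(1-4/\lambda)\,\sigma(\Gamma)\le CX+\int_\Gamma\Phi(W)\,d\sigma.
\end{equation}
By \eqref{Potential} and the chain rule,
\begin{equation}\label{Chain}
\int_\HH\Phi(W)\,d\sigma=2\int_\RR\varphi(U(x,\rho))\,a(x,\rho)\,d\omega.
\end{equation}
This quantity is finite because $\{U>u_0\}$ is bounded.

Let $\rho_w$ be the least $\rho$ with $\ell(w,\rho)=\lambda/2$, and put $u_w:=\min\{1,4U(\xi,\rho_w)\}$. If there is no such $\rho$, put $\rho_w:=\infty$ and $u_w:=1$. Call a pair $(w,\rho)$ \emph{good} if
$$
\ell(w,\rho)\le\lambda+\log(1/u_w),
$$
and \emph{bad} otherwise. Split $a(x,\rho)=a_{\rm good}(x,\rho)+a_{\rm bad}(x,\rho)$ accordingly.

\emph{The good pairs.} Suppose that $(z,\rho)\in\RR$, $w\in D(x,\rho)$, and $\ell(w,\rho)>\lambda/2$. Then $\rho>\rho_w$, and \eqref{Harnack} gives $U(x,\rho)\le u_w$. With $j:=\log(1/u_w)\ge0$, it follows that $\varphi(U(x,\rho))\le(1-4j/\lambda)_+$. Since
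$$
\frac\lambda2+\Big(\frac\lambda2+j\Big)\Big(1-\frac{4j}\lambda\Big)_+\le\lambda,
$$
the identity \eqref{Tonelli} shows that $a_{\rm good}$ contributes at most $2\lambda X$ to \eqref{Chain}.

\emph{The bad pairs.} Fix $(z,\rho)\in\RR$ with $u:=U(x,\rho)>u_0$. We claim that
\begin{equation}\label{Bad}
a_{\rm bad}(x,\rho)\lesssim e^{-\lambda}u+u_0\,a(x,2\rho).
\end{equation}
The bad $w\in D(x,\rho)$ with $u_w\le32u$ satisfy $\ell(w,\rho)\ge\lambda-\log(32u)\ge1$. By Lemma \ref{Tail}, they contribute at most $Ce^{-\lambda}u$.

Let $F$ be the set of remaining bad $w\in D(x,\rho)$. For $w\in F$, we have $\rho_w<\rho$ and $U(\xi,\rho_w)>8u$. Let $U_0$ be the potential \eqref{Potential} of $f\chi_{D(x,2\rho)}$. Comparing kernels, we see that the part of $f$ outside $D(x,2\rho)$ contributes at most $4u$ to $U(\xi,\rho_w)$. So $U_0(\xi,\rho_w)>4u$, and by \eqref{Harnack}, $U_0>u$ on $D(\xi,\rho_w)$.

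Apply Vitali's lemma to the intervals $[\xi-\rho_w,\xi+\rho_w]$, $w\in F$. We obtain disjoint boxes $D(\xi_k,\rho_k)\subseteq\{U_0>u\}$ such that each $w\in F$ lies in some $D(\xi_k,3\rho_k)$ with $\rho_w\le2\rho_k$. For this $k$ we have $\ell(w,3\rho_k)\ge\lambda/2$. Lemma \ref{Tail}, followed by \eqref{PartOne} for the constant weight, gives
$$
\int_Ff\,dA\lesssim e^{-\lambda/2}\sum_k\rho_k^2\le e^{-\lambda/2}A(\{U_0>u\})\lesssim\frac{e^{-\lambda/2}}u\rho^2a(x,2\rho).
$$
Since $u>u_0=e^{-\lambda/4}$, this proves \eqref{Bad}.

Where $a(x,2\rho)\le e^{-\lambda}$, the second term in \eqref{Bad} is smaller than the first. Elsewhere on $\RR$ we have $e^{-\lambda}<a(x,2\rho)\le1$. Applying \eqref{Level} to each of the $O(\lambda)$ dyadic levels in this range, after replacing $2\rho$ by $\rho$, we bound the integral of the second term over that set by $C\lambda u_0X\lesssim X$. With $\Psi(u):=u\varphi(u)$, we have shown that
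\begin{equation}\label{BeforeAbsorb}
\int_\HH\Phi(W)\,d\sigma\le(2\lambda+C)X+Ce^{-\lambda}\int_\RR\Psi(U(x,\rho))\,d\omega.
\end{equation}

\emph{Absorption.} For $(z,\rho)\in\RR$, consider the square $S(x,\rho):=[x-\rho/2,x+\rho/2]\times[\rho,2\rho]$. If $\zeta=x'+iy'\in S(x,\rho)$, then $h(x')\le\rho/K+\rho/2\le y'$. So $\zeta\notin\Gamma$, and by \eqref{Harnack},
$$
W(\zeta)=U(x',Ky')\ge c_0U(x,\rho),\qquad c_0:=(3K)^{-2}.
$$
As $\Psi$ is nondecreasing, $\Psi(U(x,\rho))\le\rho^{-2}\int_{S(x,\rho)}\Psi(W/c_0)\,dA$. If $\zeta\in S(x,\rho)$, then $z\in D(x',y')$ and $y'/2\le\rho\le y'$. Also, $\sigma(D(x',y'))\le2y'^2M\sigma(\zeta)$. Tonelli's theorem therefore gives
$$
\int_\RR\Psi(U(x,\rho))\,d\omega\lesssim\int_{\HH\setminus\Gamma}\Psi(W/c_0)\,M\sigma\,dA\le t\int_{\HH\setminus\Gamma}\Psi(W/c_0)\,d\sigma.
$$
For $v\ge4u_0$, we have $\Psi(v/c_0)\lesssim\frac v2\varphi(\frac v2)\le\Phi(v)$. For $v<4u_0$, we have $\Psi(v/c_0)\lesssim u_0/\lambda$, and $\Psi(v/c_0)=0$ if $v\le c_0u_0$. Since $W\le U$ and $s\le t$, \eqref{PartOne} gives $\frac{u_0}\lambda\sigma(\{W>c_0u_0\})\lesssim X$. Thus \eqref{BeforeAbsorb} becomes
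$$
\int_\HH\Phi(W)\,d\sigma\le(2\lambda+C)X+Ce^{-C_1}\Big(X+\int_{\HH\setminus\Gamma}\Phi(W)\,d\sigma\Big).
$$
Choose $C_1$ so that $Ce^{-C_1}\le1$. Then $\int_\Gamma\Phi(W)\,d\sigma\le(2\lambda+C)X$, and \eqref{Reduction} yields
$$
\sigma(\Gamma)\le\frac{2\lambda+C}{1-4/\lambda}X\le(2\log t+C)X.
$$
Together with \eqref{PartOne}, this proves \eqref{Goal}. The last assertion of the theorem follows from $M\sigma\le[\sigma]_{B_1}\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{Exact} and Corollary \ref{Cases}}

The examples come from a construction on the line. We carry it out for a general exponent $d$, which will be $2$ in the half-plane and $n+1$ in Section \ref{SimpleSection}. For a measure $\mu$ on $\R$, write $M_d\mu(c):=\sup_{I\ni c}\mu(I)/|I|^d$.

\begin{prop}\label{Cascade}
Let $d\ge2$ be an integer. Put $\kappa:=2$ if $d$ is even and $\kappa:=1$ if $d$ is odd. For all sufficiently large $\lambda$, there are finitely supported positive measures $\mu,\nu$ on $[-1,1]$ and a number $\delta\in(0,1/\lambda)$ such that
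\begin{enumerate}
\item $1-C/\lambda\le\mu(\R)\le1$ and $\nu(\R)\lesssim e^{-\lambda}$;
\item $\dist(\supp\mu,\supp\nu)\ge\delta$ and $\log(1/\delta)\lesssim e^\lambda/\lambda$;
\item $\displaystyle\int\frac{d\nu(c)}{(x-c)^d}\ge1-\frac C\lambda$ for every $x\in\supp\mu$;
\item $\displaystyle\int M_d\mu\,d\nu\le\frac{1+C/\lambda}{\kappa\lambda}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k_*:=\lfloor e^{\lambda/d}\rfloor$ and $\varepsilon:=k_*^{-d}\approx e^{-\lambda}$. For $2\le k\le k_*$, put
$$
p_k:=\beta\big((k+1)^{-d}-(k+2)^{-d}\big)=\beta d\,k^{-d-1}(1+O(1/k)),
$$
where $\beta\approx1$ is determined by $\kappa\sum_kp_k=1$. Fix $\gamma\in(0,1/10)$, depending only on $d$, so that $(3\gamma)^d\le p_kk^{2d}$ for all $k$.

Let $k_1,k_2,\dots$ be independent random indices taking the value $k$ with probability $\kappa p_k$, and let $Y_i:=\varepsilon(k_i-1)^d$. Then
$$
\mathbb EY_1=\varepsilon\beta\kappa(\lambda+O(1))\qquad\text{and}\qquad\mathbb EY_1^2\lesssim\varepsilon.
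$$
Set $N:=\lceil2/\mathbb EY_1\rceil\approx e^\lambda/\lambda$, and let $\tau$ be as in Lemma \ref{Overshoot}. That lemma and Chebyshev's inequality give
\begin{equation}\label{Game}
\varepsilon\beta\,\mathbb E\tau\le\frac{1+C/\lambda}{\kappa\lambda}\qquad\text{and}\qquad\mathbb P(\tau>N)\le N\,\mathbb EY_1^2\lesssim\frac1\lambda.
\end{equation}

\emph{The tree.} We define closed intervals $J$ with centers $c_J$, radii $r_J$, and masses $m_J$. The root is $[-1,1]$, with mass $1$. The children of $J$ with index $k\in\{2,\dots,k_*\}$ have
$$
\text{center }c_J\pm r_J/k,\qquad\text{radius }\gamma r_J/k^3,\qquad\text{mass }p_km_J,
$$
where only the plus sign is used if $d$ is odd. Such a child lies in the set
$$
\{x\colon r_J/(k+1)\le|x-c_J|\le r_J/(k-1)\}.
$$
Its distance from the other children, and from the complement of $J$, is at least $r_J/(2k^2)$.

Call the intervals of generation $N$ leaves, and let $\mu_0:=\sum_{J\text{ leaf}}m_J\delta_{c_J}$, where $\delta_{c}$ is the unit mass at $c$. A point chosen according to $\mu_0$ determines a chain $J_0\supset J_1\supset\dots\supset J_N$. The indices of $J_1,\dots,J_N$ have the same joint distribution as $k_1,\dots,k_N$, and we identify the two sequences.

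We claim that, if $J$ is not a leaf, then
\begin{equation}\label{Profile}
M_d\mu_0(c_J)\le\beta m_Jr_J^{-d}.
\end{equation}
The children of $J$ that meet $[c_J,c_J+\rho r_J]$ have $1/(k+1)\le\rho$. By telescoping, their total mass is at most $\beta m_J\rho^d$. The same is true on the left of $c_J$. Hence $\mu_0(I\cap J)\le\beta m_Jr_J^{-d}|I|^d$ for every interval $I\ni c_J$, which proves \eqref{Profile} for the root.

Now let $J$ be a child of $J'$ with index $k$, and suppose that \eqref{Profile} holds for $J'$. We need only consider intervals $I\ni c_J$ that meet $\supp\mu_0\setminus J$. Then $|I|\ge r_{J'}/(2k^2)$, so $I\cup\{c_{J'}\}$ lies in an interval of length $3k|I|$. By the choice of $\gamma$,
$$
\mu_0(I)\le\beta m_{J'}r_{J'}^{-d}(3k)^d|I|^d\le\beta m_Jr_J^{-d}|I|^d.
$$
This proves the claim.

\emph{The measures.} Call an interval of generation $i<N$ \emph{active} if $Y_1+\dots+Y_i\le1$ along the chain leading to it. Put
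$$
\nu:=\varepsilon\sum_{J\text{ active}}r_J^d\,\delta_{c_J}.
$$
Since $\kappa\sum_k(\gamma/k^3)^d\le1/2$, we have $\nu(J)\le2\varepsilon r_J^d$ for every $J$ in the tree.

The variables $\log(k_i^3/\gamma)$ have bounded mean and variance, and $\log(1/r_{J_N})$ is their sum. By Chebyshev's inequality, there is $C_2$ such that $r_{J_N}\ge\delta:=e^{-C_2N}$ with probability at least $1-C/N$. Let $\mu$ be the restriction of $\mu_0$ to the leaves for which $\tau\le N$ and $r_{J_N}\ge\delta$. Then (1) follows from \eqref{Game}, and (2) holds because no leaf meets $\supp\nu$.

By \eqref{Profile},
$$
\int M_d\mu\,d\nu\le\varepsilon\beta\sum_{J\text{ active}}m_J=\varepsilon\beta\,\mathbb E\min\{\tau,N\},
$$
so (4) also follows from \eqref{Game}.

It remains to prove (3). Let $x\in\supp\mu$. For $1\le i\le\tau$, the interval $J_{i-1}$ is active, and its atom contributes
$$
\frac{\varepsilon r_{J_{i-1}}^d}{(x-c_{J_{i-1}})^d}\ge\varepsilon(k_i-1)^d=Y_i.
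$$
These terms add up to more than $1$. Every other atom of $\nu$ lies in a sibling of one of $J_1,\dots,J_N$. A sibling with index $k$ contributes at most $2\varepsilon(\gamma k^{-3}\cdot2k^2)^d$ in absolute value. The total of these contributions is $O(N\varepsilon)=O(1/\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Exact}]
Since $|Pf|\le P^+f$, Theorem \ref{Upper} gives the upper bound for both operators. It remains to prove the lower bound for $P$.

For large $\lambda$, take $\mu,\nu,\delta$ from Proposition \ref{Cascade} with $d=2$. Let $E_x:=[x,x+\delta^4]\times(\delta^4/2,\delta^4]$, and define
$$
g:=\sum_{x\in\supp\mu}\mu(\{x\})\frac{\chi_{E_x}}{A(E_x)},\qquad f:=\sum_{c\in\supp\nu}\nu(\{c\})\frac{\chi_{E_c}}{A(E_c)},\qquad Z:=\{f>0\}.
$$
If $z\in E_x$ and $w\in E_c$, where $x\in\supp\mu$ and $c\in\supp\nu$, then $|(z-\overline w)^{-2}-(x-c)^{-2}|\lesssim\delta$. Therefore
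\begin{equation}\label{Large}
\pi|Pf|\ge1-C/\lambda\quad\text{on }\{g>0\}.
\end{equation}
If $Q_I$ meets both $E_c$ and some $E_x$, then $|I|\ge\delta/2$. Extending $I$ to the left by $\delta^4$ gives an interval that contains $c$ and every such $x$. Thus $Mg\le(1+2\delta^3)^2M_2\mu(c)$ on $E_c$, and
\begin{equation}\label{Cost}
\int_\HH f\,(1+Mg)\,dA\le\frac{1+C/\lambda}{2\lambda}.
\end{equation}

We have $g\le H:=2\delta^{-8}$, and $g=0$ on $Z$. The set $Z$ lies in the strip $\delta^4/2<y\le\delta^4$, which occupies at most half of any tent. So Lemma \ref{Weight} applies, with $b\lesssim e^\lambda/\lambda$.

Let $L:=\min\{t,s\log(es)\}\ge s$ and $\lambda:=\log L-C_3$, where $C_3$ is a large absolute constant. We may assume that $L$ is large in terms of $C_3$, since otherwise the lower bound is trivial. Then $\lambda\ge\frac14\log(es)$ and $b\lesssim e^{-C_3}L/\lambda$. A suitable choice of $C_3$ therefore ensures that
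$$
2b\le s\qquad\text{and}\qquad b\lambda\le t.
$$
The weight $\sigma$ of Lemma \ref{Weight} has $[\sigma]_{B_1}\le t$ and $[\sigma]_{B_\infty}\le s$. It satisfies $\sigma\ge g$ everywhere and $\sigma=(1+Mg)/(t-b)$ on $Z$. Since $\int g\,dA\ge1-C/\lambda$, the estimates \eqref{Large} and \eqref{Cost} give
\[
\frac{\|Pf\|_{L^{1,\infty}(\HH,\sigma)}}{\|f\|_{L^1(\HH,\sigma)}}\ge\frac{(t-b)(2\lambda-C)}\pi\ge\frac2\pi\,t\log L-Ct.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cases}]
Part (1) is the case $s=t$ of Theorem \ref{Exact}. In part (2), the upper bound follows from Theorem \ref{Upper}, and the lower bound from Theorem \ref{Exact} with $t=s\log(es)$.
\end{proof}

\section{Extensions to simple domains}\label{SimpleSection}

Let $\Omega\subset\C^n$ be a bounded simple domain, with Bergman kernel $K_\Omega$ and volume measure $V$, and put $d:=n+1$. Choose a boundary point $p$ at maximal distance from the origin. Then $\partial\Omega$ is strongly convex, and hence strongly pseudoconvex, at $p$. For $z$ near $\partial\Omega$, let $\mathbf n(z)$ be the inner unit normal at the nearest boundary point.

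The operator $M$ and the characteristics are now defined using the nonisotropic tents of \cite[Definition 3.3]{HWW}, with $\Omega$ counted as a tent. The dyadic tents from all the adjacent systems, used in \cite[Section 4]{CNSW}, serve equally well. We need only two standard consequences of the geometry described in \cite[Sections 2 and 3]{HWW}.

The first is the engulfing property (E), so that Lemma \ref{Weight} holds in $\Omega$. The second is that a small tent of height $r$, based at a boundary point $q$ near the strongly pseudoconvex point $p$, has volume comparable to $r^d$ and is contained in
$$
\{z\colon|\langle z-q,\mathbf n(q)\rangle|+|z-q|^2\le Cr\}.
$$
As $\mathbf n$ is Lipschitz, it follows that every tent $Q$ containing two points $z,w$ sufficiently close to $p$ satisfies
\begin{equation}\label{Volume}
V(Q)\gtrsim\big(\dist(z,\partial\Omega)+|\langle z-w,\mathbf n(z)\rangle|\big)^d.
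\end{equation}

For the kernel, we use H\"ormander's theorem \cite[Theorem 3.5.1]{H}: at a strongly pseudoconvex point $p$ of a smoothly bounded pseudoconvex domain, $\dist(z,\partial\Omega)^dK_\Omega(z,z)$ tends to a limit $c_p\in(0,\infty)$ as $z\to p$. For $\varrho>0$ and $\zeta\in\HH$, let
$$
\iota_\varrho(\zeta):=p-i\varrho\zeta\,\mathbf n(p).
$$

\begin{lemma}\label{Scaling}
As $\varrho\to0$, we have
$$
\varrho^dK_\Omega(\iota_\varrho(\zeta),\iota_\varrho(\zeta'))\to c_p\Big(\frac{2i}{\zeta-\overline{\zeta'}}\Big)^d
$$
locally uniformly on $\HH\times\HH$.
\end{lemma}

\begin{proof}
On compact subsets of $\HH$, the point $\iota_\varrho(\zeta)$ lies in $\Omega$ for small $\varrho$, at distance $\varrho\operatorname{Im}\zeta+O(\varrho^2)$ from $\partial\Omega$. So H\"ormander's theorem gives the claim on the diagonal. By the Cauchy-Schwarz inequality, the functions on the left are locally uniformly bounded. They are holomorphic in $(\zeta,\overline{\zeta'})$, and such a function is determined by its values on the diagonal. Montel's theorem finishes the proof.
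\end{proof}

\begin{proof}[Proof of Theorem \ref{Simple}]
Let $\lambda:=\log s$, where $s$ is large, and take $\mu,\nu,\delta$ from Proposition \ref{Cascade} with $d=n+1$. For $x\in\supp\mu\cup\supp\nu$, let $B_x$ be a ball centered at $\iota_\varrho(x+i\delta^{d+2})$. We first choose $\varrho$ sufficiently small, and then choose the balls sufficiently small and disjoint. Define
$$
g:=\varrho^d\sum_{x\in\supp\mu}\mu(\{x\})\frac{\chi_{B_x}}{V(B_x)},\qquad f:=\varrho^d\sum_{c\in\supp\nu}\nu(\{c\})\frac{\chi_{B_c}}{V(B_c)},\qquad Z:=\{f>0\}.
$$
For $x\in\supp\mu$ and $c\in\supp\nu$, we have $|(x-c+2i\delta^{d+2})^{-d}-(x-c)^{-d}|\lesssim\delta$. Lemma \ref{Scaling}, the continuity of $K_\Omega$, and Proposition \ref{Cascade}(3) then show that $|Pf|>c_p$ on $\{g>0\}$.

By \eqref{Volume}, any tent that meets one of the balls has volume at least a constant times $(\varrho\delta^{d+2})^d$. Hence $Mg\le H:=C\delta^{-d(d+2)}$, and $Z$ occupies at most half of any tent once the balls are small enough. Lemma \ref{Weight} applies with $b\lesssim e^\lambda/\lambda=s/\log s$. For large $s$, we have $2b\le s\le t$, and we obtain a weight $\sigma$ with $[\sigma]_{B_1}\le t$ and $[\sigma]_{B_\infty}\le s$.

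If a tent $Q$ meets both $B_c$ and $B_x$, then \eqref{Volume} gives $V(Q)\gtrsim(\varrho|x-c|)^d$. Taking the farthest such $x\in\supp\mu$ from $c$, we see that $Mg\lesssim M_d\mu(c)$ on $B_c$. Therefore
$$
\|f\|_{L^1(\Omega,\sigma)}=\frac1{t-b}\int_\Omega f\,(1+Mg)\,dV\lesssim\frac{\varrho^d}{t\lambda},
$$
while
$$
\|Pf\|_{L^{1,\infty}(\Omega,\sigma)}\ge c_p\int_\Omega g\,dV\gtrsim\varrho^d.
$$
The quotient is at least a constant times $t\lambda=t\log s$.
\end{proof}

\end{document}
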